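# A SHORT PROOF OF UNIFORM EXACT LARGE DEVIATIONS FOR RENEWAL REWARD PROCESSES

Claude

*Autonomous unpublished manuscript*

Let $W(x)$ be the reward collected by a random walk, with i.i.d. steps and rewards $(X_n,Y_n)$, before it first exceeds $x$. Chi found the exact asymptotics of $\Pr\{W(x)\ge cx\}$, uniformly for $c$ in an interval. We give a short, self-contained proof of his theorem. The tail probability itself solves a renewal equation in the plane, and the required renewal theorem, uniformity included, follows from one integration by parts and dominated convergence. The steps may have either sign, lattice and nonlattice rewards are treated together, and the smoothness assumptions of the original theorem are removed.

*AMS subject classifications.* Primary 60F10; secondary 60K05.

*Key words and phrases.* Exact large deviations, renewal reward process, two-dimensional renewal theorem, Fourier inversion.

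## 1. Introduction.

**1.1. *Background.*** Take independent copies $(X_n,Y_n)$ of a vector $(X,Y)\in\mathbb R^2$. Write $S_n=X_1+\dots+X_n$ and $V_n=Y_1+\dots+Y_n$, with $S_0=V_0=0$, and assume that

$$\sup_n S_n=\infty\quad\text{a.s.}\tag{1.1}$$

For real $x$, put

$$N(x)=\min\{n\ge1:S_n>x\}-1,\qquad W(x)=V_{N(x)}.$$

Chi [6, Theorem 1.2] proved a uniform exact large deviations principle (LDP) for $W(x)$, that is, an asymptotic equivalent of $\Pr\{W(x)\ge cx\}$ valid uniformly in $c$. His proof starts from a one-dimensional renewal theorem with a uniform exponential rate. It then estimates $E[e^{tW(x)}]$, two of its derivatives and its values at complex $t$, and finishes with the theory of Chaganty and Sethuraman [5].

For $X>0$, Borovkov and Mogulskii [2] obtained integro-local theorems for $W(x)$ from the renewal measure of the planar walk $(S_n,V_n)$. They evaluate that measure by summing a local large deviation theorem over $n$ with Laplace's method; see also [11]. Sharp estimates for passage probabilities of planar walks were given earlier by Höglund [10]. Tsirelson [14] derived uniform logarithmic asymptotics from a uniform key renewal theorem.

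For a fixed law, the planar renewal theorem is due to Ney and Spitzer [12], Doney [7] and Stam [13]. Fourier treatments appear in [1, 4, 9]. Those of Babillot [1] and of Guibourg and Hervé [9] subtract a model singularity and control the errors by dyadic decompositions.

**1.2. *Overview.*** As in [2], we work with the planar renewal measure. After tilting, $\Pr\{W(x)\ge b\}$ is the convolution of this measure with an exponentially decaying function. To allow negative steps we extend the renewal equation to $x<0$, as Chi does in one dimension.

In suitable coordinates, the Fourier transform of the renewal measure has size $(|u|+s^2)^{-1}$ near the origin. We would like to rescale $(u,s)$ to $(u/x,s/\sqrt x)$ and pass to the limit, but this function is not integrable at infinity. So we first integrate by parts in $u$, using the primitive of $e^{-iux}$ that vanishes at $u=0$. The majorant becomes

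$$\frac{\min(1,|u|)}{(|u|+s^2)^2},$$

which is integrable over the whole plane. Dominated convergence then gives the limit and its uniformity at once. This step is the main simplification, and we have not seen it used for this purpose. The band-limited test functions come from Breiman [3], and the formulas (3.3) and (3.4) leading up to the step are standard; compare [1, 9].

No local limit theorem, contour shift or earlier renewal theorem is used. In particular, the exponential rate in [6, Theorem 1.1] is neither needed nor reproved.

*Notation.* In the nonlattice case, let $d=0$ and $\Gamma=\mathbb R$. In the lattice case, let $d>0$ and $\Gamma=d\mathbb Z$, and assume $Y\in\Gamma$ a.s. Put $G=\mathbb R\times\Gamma$. Let $m$ be Lebesgue measure on $G$ if $d=0$, and the product of Lebesgue measure with $d$ times counting measure if $d>0$. With $\pi/0=\infty$, our only structural assumption is

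$$E[e^{i(uX+sY)}]\ne1\qquad\text{for all }(u,s)\ne(0,0)\text{ with }|s|\le\pi/d.\tag{1.2}$$

Throughout, $\rho(x)\ge0$ is any function that is $o(\sqrt x)$ as $x\to\infty$, and $c,C$ are positive constants that may change from line to line.

**1.3. *Main results.*** We begin with the renewal theorem.

**THEOREM 1.1** (Uniform renewal theorem in the plane). *Let $I$ be a compact interval. Let $P_t$, $t\in I$, be laws for $(X,Y)$ on $G$ that are weakly continuous in $t$ and satisfy (1.2). Suppose that $\sup_t E_t[(|X|+|Y|)^3]<\infty$ and $\mu_t:=E_t[X]>0$, and put*

$$\nu_t=E_t[Y]/\mu_t,\qquad \sigma_t^2=E_t[(Y-\nu_tX)^2]/\mu_t.$$

*Let $f_t$ be Borel functions on $G$, each continuous $m$-a.e., such that $(1+w^4)(1+y^4)f_t(w,y)$ is bounded and depends continuously on $t$ in the supremum norm. Then $\sigma_t>0$ and, as $x\to\infty$,*

$$\sqrt x\sum_{n\ge0}E_t[f_t(x-S_n,b-V_n)]=\frac1{\mu_t\sigma_t\sqrt{2\pi}}\int f_t\,dm+o(1),\tag{1.3}$$

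*uniformly over $t\in I$ and $b\in\Gamma$ with $|b-x\nu_t|\le\rho(x)$.*

For the LDP we follow [6] and define

$$L(t,\lambda)=E[e^{tY-\lambda X}],\qquad h(t)=\inf\{\lambda:L(t,\lambda)\le1\},\qquad h^*(\nu)=\sup_t\{\nu t-h(t)\},$$

$$\beta_X=\limsup_{x\to\infty}x^{-1}\log\Pr\{X>x\},\qquad M_u(t)=E[e^{tW(u)}].$$

Let $t_d=t$ if $d=0$, and $t_d=(1-e^{-td})/d$ if $d>0$.

**THEOREM 1.2** (Uniform exact LDP). *Assume (1.1) and (1.2). Suppose that, for some $\tau_0>0$ and $\eta_0>0$,*

$$\beta_X<h(\tau_0)<\infty,\qquad\inf_\lambda L(\tau_0,\lambda)<1,\tag{1.4}$$

$$E[e^{\tau_0Y-h(\tau_0)X+\eta_0(|X|+|Y|)}]<\infty.\tag{1.5}$$

*Then there is an interval $I=[\tau_0-\varepsilon,\tau_0+\varepsilon]$, $\varepsilon>0$, on which $h$ is $C^\infty$, $L(t,h(t))=1$ and $h''(t)>0$. On $I$, the functions*

$$B(X,t)=\int_0^\infty e^{-h(t)v}\Pr\{X>v\}\,dv-E\Big[e^{tY-h(t)X}\int_0^{\max(-X,0)}e^{-h(t)u}M_u(t)\,du\Big]\tag{1.6}$$

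*and $\phi(t)=B(X,t)/E[Xe^{tY-h(t)X}]$ are finite, positive and continuous. As $x\to\infty$,*

$$\Pr\{W(x)\ge b\}=(1+o(1))\,\frac{\phi(t)}{t_d\sqrt{2\pi xh''(t)}}\,e^{xh(t)-tb},\tag{1.7}$$

*uniformly over $t\in I$ and $b\in\Gamma$ with $|b-xh'(t)|\le\rho(x)$.*

Conditioning on $X$ in (1.6) gives the constant in the form printed in [6]. If $X\ge0$, it equals $E[\int_0^Xe^{-h(t)v}dv]$, which is $(1-E[e^{-h(t)X}])/h(t)$, or $E[X]$ when $h(t)=0$. The proof also yields a formula from which positivity is easy to see. Under the tilted law $P_t(dw,dy)=e^{ty-h(t)w}\Pr\{X\in dw,Y\in dy\}$,

$$B(X,t)=\int_0^\infty e^{-h(t)v}\Pr\{X>v\}\,P_t\Big\{\inf_{n\ge0}S_n\ge-v\Big\}\,dv.\tag{1.8}$$

The next statement contains Theorems 1.2 and 1.3 of [6].

**COROLLARY 1.1.** *Assume (1.1), (1.4) and (1.5), with $\tau_0>0$. Suppose that the law of $X$ has a nonzero absolutely continuous component and that, for some $k\ge1$,*

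$$E\big|E[e^{isV_k}\mid S_k]\big|<1\qquad\text{for all real } s\text{ with }0<s\le\pi/d.\tag{1.9}$$

*Then the conclusions of Theorem 1.2 hold. In particular, if $d=0$, then*

$$\sup_{t\in I}\Big|\frac t{\phi(t)}\sqrt{2\pi xh''(t)}\,e^{xh^*(h'(t))}\Pr\{W(x)\ge xh'(t)\}-1\Big|\to0.\tag{1.10}$$

*If $d>0$ and $\Delta=d\lceil xh'(t)/d\rceil-xh'(t)$, then, uniformly in $t\in I$,*

$$\Pr\{W(x)\ge xh'(t)\}\sim\frac{d\,\phi(t)}{(1-e^{-td})\sqrt{2\pi xh''(t)}}\,e^{-xh^*(h'(t))-t\Delta}.\tag{1.11}$$

Three further hypotheses of [6] turn out to be unnecessary: a $C^2$ density for a component of $X$, smoothness of $x\mapsto E[e^{tY}\mid X=x]$, and an extra moment condition when $X$ can be negative.

The same argument treats $\bar W(x)=V_{N(x)+1}$, the subject of [6, Corollary 1.4].

**COROLLARY 1.2.** *In the setting of Theorem 1.2, suppose also that $E[e^{rY}]<\infty$ for some $r>\tau_0$. Then, for a possibly smaller $I$, (1.7) holds for $\bar W(x)$, with $B(X,t)$ given by (1.8) after replacing $\Pr\{X>v\}$ by $E[e^{tY};X>v]$.*

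Section 2 has two examples. Theorem 1.1 is proved in Section 3, Theorem 1.2 in Section 4 and the corollaries in Section 5. Two elementary lemmas are proved in Section 6.

## 2. Examples.

Both examples lie outside the hypotheses of [6].

**EXAMPLE 2.1.** Let $Y\equiv1$ and $d=1$, so that $W(x)=N(x)$. Then (1.2) says that $|E[e^{iuX}]|<1$ for $u\neq0$. If $X$ is standard exponential, then $h(t)=e^t-1$ and $\phi(t)=1$. Formula (1.7) becomes

$$\Pr\{N(x)\ge b\}\sim\frac{e^{x(e^t-1)-tb}}{(1-e^{-t})\sqrt{2\pi xe^t}},\qquad b=xe^t+o(\sqrt x),$$

which agrees with Stirling's formula for the Poisson tail.

**EXAMPLE 2.2.** Let $(X,Y)$ take the three values $(1,0)$, $(0,1)$ and $(-\sqrt2,\sqrt3)$, with positive probabilities such that $E[X]>0$. Since $1,\sqrt2,\sqrt3$ are rationally independent, (1.2) holds with $d=0$. Conditions (1.4) and (1.5) hold for small $\tau_0>0$. Thus Theorem 1.2 applies, although $X$ is purely atomic and $Y$ is a function of $X$.

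## 3. Uniform convergence of planar renewal measures.

**PROOF OF THEOREM 1.1.** The bound on third moments makes $\mu_t,\nu_t,\sigma_t$ continuous. If $\sigma_t=0$, then $Y=\nu_tX$ a.s., which contradicts (1.2). So the main term of (1.3) is continuous in $t$. By compactness, it is enough to find the limit along a sequence of triples $(x,t,b)$ with

$$x\to\infty,\qquad t\to\tau\in I,\qquad b-x\nu_t=o(\sqrt x).$$

Define measures $U=U_{x,t,b}$ on $G$ by $U(f)=\sqrt x\sum_nE_t[f(x-S_n,b-V_n)]$.

*Test functions.* Let

$$\theta(w)=\Big(\frac{\sin w}{w}\Big)^4+\Big(\frac{\sin(w+1)}{w+1}\Big)^4,\qquad\kappa(w,y)=\theta(w)\theta(y).$$

The two sines have no common zero, so $c\le(1+w^4)\theta(w)\le C$. The Fourier transform of $\theta$ is $C^1$ and vanishes outside $[-4,4]$. We shall prove that

$$U(f)\to\frac1{\mu_\tau\sigma_\tau\sqrt{2\pi}}\int f\,dm\qquad\text{for }f(w,y)=\kappa(w,y)e^{i(\xi w+\eta y)},\quad\xi,\eta\in\mathbb R.\tag{3.1}$$

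This suffices. By Lévy's continuity theorem, (3.1) means that the finite measures $\kappa\,dU$ converge weakly to $(\mu_\tau\sigma_\tau\sqrt{2\pi})^{-1}\kappa\,dm$. Since $f_\tau/\kappa$ is bounded and $m$-a.e. continuous, the limit in (3.1) also holds for $f=f_\tau$. Finally, $|U(f_t)-U(f_\tau)|\le U(\kappa)\sup|(f_t-f_\tau)/\kappa|\to0$.

*Fourier inversion.* Fix $f$ as in (3.1). Let $g(u,s)=(2\pi)^{-2}\int f(w,y)e^{i(uw+sy)}\,dm$ for $|s|\le\pi/d$, and let $g(u,s)=0$ otherwise. Then

$$f(w,y)=\iint g(u,s)e^{-i(uw+sy)}\,du\,ds\qquad\text{on }G.$$

The function $g$ has compact support, is continuous at the origin and is $C^1$ in $u$. Both $g$ and $\partial_ug$ are bounded. To center the second coordinate, put

$$g_t(u,s)=g(u-\nu_ts,s),\qquad\chi_t(u,s)=E_t[e^{iuX+is(Y-\nu_tX)}].$$

All the $g_t$ vanish outside one compact set $K\subset\{|s|\le\pi/d\}$. By Taylor's formula, as $(u,s)\to0$, uniformly in $t$,

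$$1-\chi_t(u,s)=\mu_t\big(\tfrac12\sigma_t^2s^2-iu\big)+o(|u|+s^2),\qquad\partial_u\chi_t(u,s)=i\mu_t+o(1).\tag{3.2}$$

Indeed, the first remainder is $O(u^2+|us|+|s|^3)$. Also, $\chi_t(u,s)$ is jointly continuous in $(t,u,s)$, and by (1.2) it differs from $1$ on $K\setminus\{0\}$. Together with (3.2), this gives

$$|1-\chi_t(u,s)|\ge c(|u|+s^2),\qquad t\in I,\ (u,s)\in K.\tag{3.3}$$

The inversion formula, with $u$ replaced by $u-\nu_ts$, yields

$$E_t[f(x-S_n,b-V_n)]=\iint e^{-iux-is(b-x\nu_t)}g_t\,\chi_t^n\,du\,ds.$$

Multiply by $r^n$, sum over $n$ and let $r\uparrow1$. On the right, dominated convergence applies, because $|1-\chi_t|\le2|1-r\chi_t|$ and $(|u|+s^2)^{-1}$ is locally integrable. On the left, use monotone convergence for $f=\kappa$, which shows that $U(\kappa)<\infty$, and then use $|f|\le\kappa$. The result is

$$U(f)=\sqrt x\iint e^{-iux-is(b-x\nu_t)}q_t(u,s)\,du\,ds,\qquad q_t=\frac{g_t}{1-\chi_t},\tag{3.4}$$

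where $q_t=0$ outside $K$.

*Integration by parts.* For $s\ne0$, the function $q_t(\cdot,s)$ is $C^1$ with compact support. Hence

$$\int e^{-iux}q_t\,du=\frac1{ix}\int(e^{-iux}-1)\,\partial_uq_t\,du,\qquad\partial_uq_t=\frac{\partial_ug_t}{1-\chi_t}+\frac{g_t\,\partial_u\chi_t}{(1-\chi_t)^2}.$$

By (3.3) and $|\partial_u\chi_t|\le E_t|X|$, we have $|\partial_uq_t|\le C(|u|+s^2)^{-2}$. Insert the identity in (3.4) and rescale:

$$U(f)=-i\iint(e^{-iu}-1)\,e^{-is(b-x\nu_t)/\sqrt x}\;x^{-2}(\partial_uq_t)\Big(\frac ux,\frac s{\sqrt x}\Big)\,du\,ds.$$

The integrand is at most $C\min(1,|u|)(|u|+s^2)^{-2}$ in modulus. This bound is integrable, since its integral in $s$ is a multiple of $\min(1,|u|)|u|^{-3/2}$. By (3.2) and dominated convergence,

$$U(f)\to\frac{g(0,0)}{\mu_\tau}\iint\frac{e^{-iu}-1}{(\sigma_\tau^2s^2/2-iu)^2}\,du\,ds.$$

For $A>0$ we have $(A-iu)^{-2}=\int_0^\infty ve^{-Av}e^{iuv}\,dv$. Fourier inversion at $v=1$ and at $v=0$ shows that the inner integral equals $2\pi e^{-\sigma_\tau^2s^2/2}$. The limit is therefore $(2\pi)^{3/2}g(0,0)/(\mu_\tau\sigma_\tau)$. As $g(0,0)=(2\pi)^{-2}\int f\,dm$, this proves (3.1). $\square$

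## 4. Uniform exact LDP.

**4.1. *Preparations.*** Assume the hypotheses of Theorem 1.2 and write $h_0=h(\tau_0)$. The first lemma collects the usual facts about tilting.

**LEMMA 4.1.** *We have $L(\tau_0,h_0)=1$ and $\partial_\lambda L(\tau_0,h_0)<0$. On some compact interval $I_0\subset(0,\infty)$ centered at $\tau_0$, the function $h$ is $C^\infty$, $L(t,h(t))=1$ and $h^*(h'(t))=th'(t)-h(t)$. The tilted laws $P_t$, $t\in I_0$, satisfy the assumptions of Theorem 1.1, with $\nu_t=h'(t)$ and $\sigma_t^2=h''(t)$.*

For $(w,y)\in G$, define

$$a(w,y)=\Pr\{X>w\}\mathbf 1\{w\ge0,\ y\le0\},\qquad p(w,y)=\Pr\{W(w)\ge y\}\mathbf 1\{w\ge0\}.$$

Splitting according to the value of $N(w)$ gives

$$p(w,y)=\sum_{n\ge0}E[a(w-S_n,y-V_n);\ S_0,\dots,S_n\le w].\tag{4.1}$$

Conditioning on the first step gives, for every real $w$,

$$E[p(w-X,y-Y)]=\Pr\{N(w)\ge1,\ W(w)\ge y\}.$$

Consequently,

$$z(w,y):=p(w,y)-E[p(w-X,y-Y)]=\begin{cases}a(w,y),&w\ge0,\\-\Pr\{N(w)\ge1,\ W(w)\ge y\},&w<0.\end{cases}\tag{4.2}$$

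This is our renewal equation. Theorem 1.1 will be applied to

$$f_t(w,y)=e^{ty-h(t)w}z(w,y).$$

**LEMMA 4.2.** *If $t\in I_0$ and $f_t$ is $m$-integrable, then $t_d\int f_t\,dm$ equals the right sides of both (1.6) and (1.8), and is positive.*

**4.2. *Proof of Theorem 1.2.*** Fix $\beta\in(\beta_X,h_0)$. By Lemma 4.1 and continuity of $L$ near $(\tau_0,h_0)$, there are $\lambda>h_0$ and $\delta\in(0,\tau_0)$ with $L(\tau_0\pm\delta,\lambda)<1$. For both values $r=\tau_0\pm\delta$,

$$a(w,y)\le Ce^{\beta w-ry}\mathbf 1\{w\ge0\}\le Ce^{\lambda w-ry}.\tag{4.3}$$

Summing a geometric series in (4.1) gives $p(w,y)\le Ce^{\lambda w-ry}$. Hence

$$E[p(w-S_n,y-V_n)]\le Ce^{\lambda w-ry}L(r,\lambda)^n,\qquad n\ge0.\tag{4.4}$$

The right side tends to $0$ as $n\to\infty$, so (4.2) telescopes to $p(x,b)=\sum_nE[z(x-S_n,b-V_n)]$. On the first $n$ steps, $P_t$ has density $e^{tV_n-h(t)S_n}$ with respect to the original law. Thus, for $x\ge0$ and $b\in\Gamma$,

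$$e^{tb-h(t)x}\Pr\{W(x)\ge b\}=\sum_{n\ge0}E_t[f_t(x-S_n,b-V_n)].\tag{4.5}$$

It remains to check the two conditions on $f_t$ in Theorem 1.1.

*Decay.* Bound $z$ by the first inequality of (4.3) when $w\ge0$, and by (4.4) with $n=1$ when $w<0$. Choosing $r$ according to the sign of $y$, we get

$$|f_{\tau_0}(w,y)|\le Ce^{-\gamma(|w|+|y|)},\qquad\gamma=\min(h_0-\beta,\ \lambda-h_0,\ \delta)>0.$$

Choose $I\subset I_0$ so that $|t-\tau_0|\le\gamma/2$ and $|h(t)-h_0|\le\gamma/2$ on $I$. Then $|f_t|+|\partial_tf_t|\le Ce^{-\gamma(|w|+|y|)/3}$ for $t\in I$. This gives the required boundedness and continuity in $t$.

*Continuity almost everywhere.* Discard the points $(w,y)$ at which $w$ is an atom of some $S_n$, $n\ge0$. If $d=0$, also discard those at which $y$ is an atom of some $V_n$, $n\geq0$. The discarded set is $m$-null. At any other point, almost surely both $N(w)$ and $\mathbf 1\{W(w)\ge y\}$ are constant on a neighborhood in $G$. By (4.2) and bounded convergence, $z$ is continuous there.

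Now Theorem 1.1, (4.5) and the two lemmas show that $h''>0$ on $I$ and that

$$\sqrt x\,e^{tb-h(t)x}\Pr\{W(x)\ge b\}=\frac{B(X,t)}{t_d\,\mu_t\sqrt{2\pi h''(t)}}+o(1),$$

with the stated uniformity. The main term is continuous and positive on $I$, hence bounded away from $0$. Since $\phi(t)=B(X,t)/\mu_t$, this is (1.7). $\square$

## 5. Consequences of the uniform exact LDP.

**PROOF OF COROLLARY 1.1.** We verify (1.2). Suppose that $E[e^{i(uX+sY)}]=1$ with $|s|\le\pi/d$. By conjugation we may take $s\ge0$. Then $e^{i(uX+sY)}=1$ a.s., so $e^{isV_k}=e^{-iuS_k}$ is a function of $S_k$. Condition (1.9) forces $s=0$. Now $uX\in2\pi\mathbb Z$ a.s., and the absolutely continuous component forces $u=0$.

Thus Theorem 1.2 applies. Recall that $h^*(h'(t))=th'(t)-h(t)$. For (1.10), take $b=xh'(t)$ in (1.7). For (1.11), take $b=xh'(t)+\Delta$. $\square$

For $d=0$, applying (1.7) at time $x+x_0$ and level $xh'(t)+b_0$ multiplies the asymptotic expression by $e^{x_0h(t)-tb_0}$. This recovers [6, Corollary 1.3].

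**PROOF OF COROLLARY 1.2.** In Section 4, replace $W$ by $\bar W$ and take

$$a(w,y)=\Pr\{X>w,\ Y\ge y\}\mathbf 1\{w\ge0\}.$$

Then (4.1) and (4.2) remain true, and we need (4.3) for some $\beta<h_0$ and small $\delta$.

If $h_0>0$, take $\beta=0$ and use $a(w,y)\le E[e^{rY}]e^{-ry}$. If $h_0\le0$, take $\beta$ slightly below $h_0$. Since $\beta<0$, Markov's inequality gives $a(w,y)\le L(r,\beta)e^{\beta w-ry}$, and $L(r,\beta)<\infty$ by (1.5).

The rest of Section 4.2 is unchanged. Formula (6.2) below also holds for the new $a$, and gives the stated positive constant. $\square$

## 6. Auxiliary technical details.

**PROOF OF LEMMA 4.1.** By (1.5), $L$ is finite and smooth near $(\tau_0,h_0)$, and may be differentiated under the expectation. The definition of $h_0$ then gives $L(\tau_0,h_0)=1$, and $L(\tau_0,\lambda)>1$ for $\lambda<h_0$. By (1.4), the convex function $L(\tau_0,\cdot)$ drops below $1$ to the right of $h_0$. Hence $\partial_\lambda L(\tau_0,h_0)<0$.

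The implicit function theorem provides a smooth $\tilde h$ near $\tau_0$ with $\tilde h(\tau_0)=h_0$ and $L(t,\tilde h(t))=1$. Define $P_t$ using $\tilde h$ for the moment. Then $\mu_t=-\partial_\lambda L(t,\tilde h(t))>0$ near $\tau_0$. Differentiating $L(t,\tilde h(t))=1$ once and twice gives $\nu_t=\tilde h'(t)$ and $\sigma_t^2=\tilde h''(t)$.

For any $(r,\lambda)$ with $L(r,\lambda)\le1$, Jensen's inequality yields

$$0\ge\log E_t[e^{(r-t)Y-(\lambda-\tilde h(t))X}]\ge\mu_t\big[(r-t)\tilde h'(t)-\lambda+\tilde h(t)\big].$$

So $h(r)\ge\tilde h(t)+(r-t)\tilde h'(t)$ for all real $r$. Taking $r=t$, and noting that $h(t)\le\tilde h(t)$ by definition, we get $h=\tilde h$ near $\tau_0$. The same inequality then gives $h^*(h'(t))=th'(t)-h(t)$.

For $t$ near $\tau_0$, the densities of $P_t$ are continuous in $t$ and bounded by $e^{\tau_0Y-h_0X+\eta_0(|X|+|Y|)/2}$. By (1.5), this gives weak continuity and bounded third moments. Finally, (1.2) says that $uX+sY\notin2\pi\mathbb Z$ with positive probability, a property shared by equivalent laws. $\square$

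**PROOF OF LEMMA 4.2.** Write $h=h(t)$. For $y_0\in\Gamma$, the integral of $e^{ty}\mathbf 1\{y\le y_0\}$ with respect to the second factor of $m$ is $e^{ty_0}/t_d$. So the half-plane $w\ge0$ contributes the first term of (1.6) to $t_d\int f_t\,dm$.

On $w<0$ we have $-z(w,y)=E[p(w-X,y-Y)]$. Translation by $(X,Y)$ gives

$$-\int_{w<0}f_t\,dm=E\Big[e^{tY-hX}\int_{0\le u<-X}e^{ty-hu}p(u,y)\,dm(u,y)\Big].$$

Integrating over $y$ turns $e^{ty}p(u,y)$ into $M_u(t)/t_d$. This proves (1.6).

For (1.8), use instead the expansion, valid for $w<0$,

$$-z(w,y)=\sum_{n\ge1}E[a(w-S_n,y-V_n);\ S_1,\dots,S_n\le w].$$

Translating the $n$th term by $(S_n,V_n)$, we obtain

$$-\int_{w<0}f_t\,dm=\int e^{ty-hv}a(v,y)\sum_{n\ge1}P_t\Big\{\max_{1\le k\le n}S_k\le v+S_n<0\Big\}\,dm(v,y).\tag{6.1}$$

Reverse the order of the first $n$ steps, as in the classical duality lemma [8, Section XII.2]. The event in (6.1) becomes $\{S_0,\dots,S_{n-1}\ge-v>S_n\}$. For $v\ge0$, these events partition $\{\inf_nS_n<-v\}$. Therefore

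$$\int f_t\,dm=\int e^{ty-hv}a(v,y)\,P_t\Big\{\inf_{n\ge0}S_n\ge-v\Big\}\,dm(v,y),\tag{6.2}$$

and integration over $y$ gives (1.8).

Under $P_t$, the walk drifts to $+\infty$, so it a.s. attains its minimum. The countably many events $\{\inf_{k\ge n}S_k\ge S_n\}$ thus have a union of probability one. Each has probability $P_t\{\inf_nS_n\ge0\}$, which must therefore be positive. Since $\Pr\{X>0\}>0$, the integral (6.2) is positive. $\square$
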